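# A short proof that the damage number is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gledel, Kinnersley, Patkós and Stojaković proved that it is PSPACE-complete to decide whether the damage number of a graph is at least a given integer. We give a short proof. The graph in our reduction consists of two cliques and a collection of identical paths, and its correctness follows from one explicit strategy for each player.

## 1. Introduction

A cop (she) and a robber (he) play on a finite simple graph $G$. The cop chooses a starting vertex, and then the robber does. They then alternate, cop first, each moving to a neighbouring vertex or staying put. The robber is captured if both occupy the same vertex. He *damages* a vertex if he starts or ends a move there and is not captured in the following round. The *damage number* $\operatorname{dmg}(G)$, introduced by Cox and Sanaei [1], is the largest number of distinct vertices that he can guarantee to damage.

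**Theorem** (Gledel, Kinnersley, Patkós and Stojaković [3, Theorem 1.7]). *Given a graph $G$ and a positive integer $k$, it is PSPACE-complete to decide whether $\operatorname{dmg}(G)\ge k$.*

Since PSPACE is closed under complement, the same holds for deciding whether $\operatorname{dmg}(G)\le k$. The paper [3] also studies the damage numbers of particular graph families. Those results are independent of this theorem and are not treated here.

**The previous proof.** To my knowledge, the proof in [3] is the only earlier one. It reduces from a quantified formula with $n$ variables and $m$ clauses. The robber crosses $nm$ layers of literal vertices and then a clause-selection gadget, which is built from an anti-matching, three connector vertices and further families of paths. The analysis first describes an intended "regular play". Two more lemmas then go through the ways in which each player could deviate from it.

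I keep three ideas from [3]:

- Long paths serve as threats that tie the cop to a clique.
- A true literal in the chosen clause gives the robber one last undamaged vertex.
- Literal vertices are doubled, so that the cop can stop him after that last step.

**What is new.** The robber's territory is now a clique too, and the whole formula is encoded in the non-edges between the two cliques. By standing on a vertex, the cop offers the robber its non-neighbours. Existential choices, universal choices and the choice of a clause all become instances of this one operation. This removes the layers, the $m$ copies of each literal and the entire clause-selection gadget.

The paths are attached to individual literals, and one vertex guards all of them. As a result, a single observation (Lemma 1) deals with every unwanted cop move, and a simple count deals with every unwanted robber start. No analysis of regular play or of deviations from it is needed.

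The graph has $O(n^2+m)$ vertices and the threshold is $2n+1$, compared with $\Theta(n^2m^2)$ and $2nm+4$ in [3]. The only outside result used is the PSPACE-completeness of quantified Boolean formulas.

**Conventions.** We write $N[v]$ for the closed neighbourhood of $v$. When the cop is at $c$, a set of vertices is *free* if it is disjoint from $N[c]$. A robber move, including his initial placement, is *safe* if it ends outside $N[c]$. After a safe move he can damage the vertex reached. After an unsafe move the cop captures him with no further damage. So we count the distinct vertices that he reaches by safe moves.

## 2. The construction

It is PSPACE-complete to decide whether a formula

$$\Phi=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$$

is true, where $Q_i\in\{\exists,\forall\}$ and each clause $C_j$ is a disjunction of literals [4, 2]. We identify a clause with its set of literals. We may assume that $m\ge1$ and, by adding an unused variable, that $Q_1=\exists$.

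As usual, we view $\Phi$ as a game. The variables are set in order, the existential ones by Satisfier and the universal ones by Falsifier. If $\Phi$ is true, Satisfier can ensure that every clause is true. Otherwise Falsifier can ensure that some clause is false.

Put $k=2n+1$. The graph $G$ has three parts.

**The robber's clique $K$.** For each of the $2n$ literals $a$, take two vertices $a$ and $a'$, and call $[a]=\{a,a'\}$ the *pair* of $a$. These $4n$ vertices form a clique $K$. Each clause is thus a set of unprimed vertices of $K$.

**The cop's clique $P$.** For $1\le i\le n$, define a family $\mathcal O_i$ of subsets of $K$, called *offers*, as follows.

| Case | Offers in $\mathcal O_i$ |
|---|---|
| $i<n$ and $Q_{i+1}=\exists$ | the single set $[x_{i+1}]\cup[\bar x_{i+1}]$ |
| $i<n$ and $Q_{i+1}=\forall$ | the two sets $[x_{i+1}]$ and $[\bar x_{i+1}]$ |
| $i=n$ | the clauses $C_1,\dots,C_m$ |

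For each $i$, each literal $a\in\{x_i,\bar x_i\}$ and each $S\in\mathcal O_i$, take a vertex $p(a,S)$ and join it to all of $K$ **except** $[a]\cup S$. Take one more vertex $z$, with no neighbours in $K$. The vertices $p(a,S)$ and $z$ form a clique $P$.

The *guards* of a literal $a$ are $z$ and the vertices $p(a,S)$.

**The tails.** For each literal $a$, take two new paths with $k$ vertices each, called the *tails* of $a$. Join the first vertex of each, its *head*, to $a$, to $a'$ and to all guards of $a$.

There are no other edges. Clearly $G$ can be built in polynomial time. We need two properties of it.

**(A)** *If the cop is on a guard of $a\in\{x_i,\bar x_i\}$, then $[a]$ is free, and so is some offer in $\mathcal O_i$.*

**(B)** *For every literal $b$, we have $N[b]\subseteq N[b']$.*

Property (A) is immediate from the definition. For (B), note that $b$ and $b'$ lie in the clique $K$, are adjacent to the same heads, and are not adjacent to $z$. Moreover, every set $[a]\cup S$ that contains $b'$ also contains $b$. So every $p(a,S)$ adjacent to $b$ is adjacent to $b'$.

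In the strategies below, **the robber's visit to the pair $[a]$ means that the literal $a$ is false**.

## 3. Correctness

**Lemma 1.** *If the robber can start on, or step to, the head of a free tail, then he can damage $k$ vertices.*

*Proof.* Let the tail be $t_1\dots t_k$, with head $t_1$, and let the cop be at $c$. The tail is free and can be entered only through $t_1$, so $\operatorname{dist}(c,t_j)\ge j+1$ for every $j$. The robber walks down the tail. When he reaches $t_j$, the cop has made only $j-1$ further moves, so his move is safe. ∎

**Lemma 2.** *If $\Phi$ is true, then $\operatorname{dmg}(G)\ge k$.*

*Proof.* We may assume that the cop never lets the robber apply Lemma 1. Then she starts at $z$, because the closed neighbourhood of any other vertex meets the tails of at most one literal.

Suppose that the robber starts on, or moves to, a vertex of a free pair $[a]$. The cop cannot enter $[a]$ with her reply. So she must end her reply on a guard of $a$: from any other vertex outside $[a]$, she leaves at least one of the two tails of $a$ free. By (A), the pair $[a]$ is then still free. Applying this twice gives the following.

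> $(*)$ Suppose it is the robber's turn, he is in $K$ or not yet placed, and $[a]$ is free. Then he can safely visit $a$ and then $a'$, and at his next turn the cop is on a guard of $a$.

The robber follows a winning strategy of Satisfier. He applies $(*)$ in turn to literals $a_1,\dots,a_n$, where $a_i$ is the literal of $x_i$ that is made false.

Satisfier's strategy chooses $a_1$, and $[a_1]$ is free because the cop is at $z$. After the visit to $[a_i]$, some offer in $\mathcal O_i$ is free, by $(*)$ and (A). For $i<n$ he continues as follows.

- If $Q_{i+1}=\exists$, both pairs of $x_{i+1}$ are free. He lets Satisfier's strategy choose $a_{i+1}$.
- If $Q_{i+1}=\forall$, some pair $[a_{i+1}]$ of $x_{i+1}$ is free. He regards $a_{i+1}$ as Falsifier's choice.

After the visit to $[a_n]$, the free offer is a clause. Since Satisfier wins, this clause contains a true literal $b$, so $b\notin\{a_1,\dots,a_n\}$. The robber moves safely to $b$, for a total of $2n+1$ vertices. ∎

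**Lemma 3.** *If $\Phi$ is false, then $\operatorname{dmg}(G)<k$.*

*Proof.* The cop starts at $z$, which makes $P$ and all heads unsafe. If the robber starts in a tail, she stays at $z$. He cannot pass the head, so he damages at most $k-1$ vertices. We may therefore assume that he starts in $K$, say in the pair $[a]$ of a literal of $x_i$.

The cop moves within $P$ to a vertex $p(a,S)$, where the offer $S\in\mathcal O_i$ is specified below. She waits there for as long as he stays in $[a]$. Her closed neighbourhood contains $P$, both heads adjacent to $[a]$, and $K\setminus([a]\cup S)$. So he can leave $[a]$ safely only by moving into $S$.

- If $i<n$, this takes him to a pair of $x_{i+1}$, and she repeats the procedure with that pair.
- If $i=n$, then $S$ is a clause, and he moves to an unprimed vertex $b\in S$ with $b\ne a$. Since $b'\notin[a]\cup S$, she can move to $b'$. By (B), he then has no safe move.

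Whichever offers she uses, he therefore visits at most one pair for each variable, followed by at most one final vertex $b$. To damage $2n+1$ vertices, he must start in a pair of $x_1$, visit pairs $[a_1],\dots,[a_n]$ of $x_1,\dots,x_n$ in this order, and finish at some $b\notin\{a_1,\dots,a_n\}$.

If he starts in a pair of $x_1$, the cop chooses her offers by a winning strategy of Falsifier. Otherwise she chooses them arbitrarily. In the first case, she regards his choice of $a_i$ for each existential $x_i$ as Satisfier making $a_i$ false. For each universal $x_i$, she offers the pair of the literal that Falsifier makes false. At the end she offers a false clause, that is, a clause contained in $\{a_1,\dots,a_n\}$. Hence $b\in\{a_1,\dots,a_n\}$, and he damages at most $2n$ vertices. ∎

**Proof of the Theorem.** By Lemmas 2 and 3, $\Phi$ is true if and only if $\operatorname{dmg}(G)\ge k$. So the problem is PSPACE-hard.

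Membership in PSPACE follows from the standard argument, also used in [3]. Consider any instance $(G,k)$, where $G$ has $v$ vertices. A position consists of the two players' vertices, the player to move, and the set $D$ of vertices safely reached so far.

If the robber can force $|D|\ge k$, let him always minimise the worst-case number of moves still needed. This number decreases with every move, so no position repeats. Since $D$ only grows, he succeeds within $2v^2(v+1)$ moves. A depth-first evaluation of the game tree to this depth decides the problem in polynomial space. ∎

## References

[1] D. Cox and A. Sanaei, The damage number of a graph, *Australasian Journal of Combinatorics* 75 (2019), 1–16.

[2] M. R. Garey and D. S. Johnson, *Computers and Intractability: A Guide to the Theory of NP-Completeness*, W. H. Freeman, 1979.

[3] V. Gledel, W. B. Kinnersley, B. Patkós and M. Stojaković, On the damage number of graphs, arXiv preprint, August 2026.

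[4] L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, *Proceedings of the 5th ACM Symposium on Theory of Computing* (1973), 1–9.
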